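# Characterizing graph C\*-algebras that are unital or have finitely many ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize intrinsically, up to isomorphism, all graph C\*-algebras with finitely many ideals and all unital graph C\*-algebras. This extends Bentmann's characterization of Cuntz–Krieger algebras of real rank zero. We deduce the extension conjecture of Eilers, Gabe, Katsura, Ruiz and Tomforde. We also disprove a conjecture of Eilers, Katsura, Ruiz and Tomforde on AF graph algebras.

## 1. Introduction

Graphs are countable, C\*-algebras other than multiplier algebras are separable, and $\mathbb K$ denotes the compact operators.

### Previous results

Bentmann [Be] characterized the Cuntz–Krieger algebras of real rank zero. They are the unital, nuclear, $\mathcal O_\infty$-absorbing C\*-algebras of real rank zero with finitely many ideals whose simple subquotients satisfy the UCT and have finitely generated K-theory, with $K_1$ free of the same rank as $K_0$.

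Eilers, Gabe, Katsura, Ruiz and Tomforde [EGKRT] determined when an extension of two *simple* graph algebras is a graph algebra. They conjectured an answer for unital extensions of unital graph algebras with finitely many ideals (Corollary C(b) below). They noted that they had no workable conjecture for general graph algebras with finitely many ideals.

Eilers, Katsura, Ruiz and Tomforde [EKRT] conjectured that an AF algebra is a graph algebra if and only if each of its unital quotients is type I with finitely many ideals. They proved this for unital algebras and for algebras with one nontrivial ideal, among other cases. The case without unital quotients is in [KST].

The classification of unital graph algebras [ERRS] compares two algebras already known to be graph algebras. Bentmann and Meyer [BM] decide when an algebra is stably isomorphic to a *given* purely infinite graph algebra. Neither result describes which algebras come from graphs.

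### New results

A **layering** of $A$ is a family of ideals $A_x$, indexed by a finite poset $X$, such that:

- $A=\sum_xA_x$ and $A_x\cap A_y=\sum_{z\le x,y}A_z$;
- the ideal $J_x=\sum_{y<x}A_y$ is proper in $A_x$, and every ideal of $A_x$ contains $J_x$ or is contained in it.

The **layers** are the quotients $Q_x=A_x/J_x$. They are the factors of a finite composition series of $A$.

Suppose that $A$ has finitely many ideals. Its **canonical layering** consists of the ideals that have a largest proper ideal, ordered by inclusion. Here $J_x$ is that largest proper ideal, and the layers are the simple subquotients of $A$. By distributivity, $A_x\subseteq I+I'$ implies $A_x\subseteq I$ or $A_x\subseteq I'$.

If $A/I$ and $A/I'$ are unital or zero, so is $A/(I\cap I')$. Hence there is a smallest ideal $N$ with $A/N$ unital or zero. Put
$$T=\{x\in X: A_x\not\subseteq N\}.$$

A simple C\*-algebra has **finite type** if it is elementary, or if it is a UCT Kirchberg algebra with $K_0$ finitely generated, $K_1$ free and $\operatorname{rank}K_1\le\operatorname{rank}K_0$. A **positive functional** on $K_0(B)$ is a homomorphism to $\mathbb R$ that is nonnegative on classes of projections.

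**Theorem A.** *Let $A$ have finitely many ideals, and give it the canonical layering. Consider the following conditions.*

1. *$A$ has real rank zero.*
2. *Each $Q_x$ is AF or is a UCT Kirchberg algebra with free $K_1$.*
3. *If $Q_x$ is purely infinite, then $K_0(A_x)$ has no nonzero positive functional.*
4. *If $x\in T$, then $Q_x$ has finite type.*
5. *If $x,y\in T$ and $y<x$, then every positive functional on $K_0(A_x)$ vanishes on the image of $K_0(A_y)$.*

*Then $A$ is stably isomorphic to a graph algebra if and only if (1)–(3) hold. It is isomorphic to a graph algebra if and only if (1)–(5) hold.*

The next theorem assumes nothing about real rank or the number of ideals. A *Cuntz–Krieger algebra* here is the algebra of any finite graph without sinks or sources.

**Theorem B.** *A unital C\*-algebra is a graph algebra if and only if it has a layering such that, for each $x$:*

- *(i) $Q_x$ is simple of finite type or is stably isomorphic to $C(\mathbb T)$;*
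- *(ii) the exponential map $K_0(Q_x)\to K_1(J_x)$ vanishes;*
- *(iii) if $Q_x$ is stably isomorphic to $C(\mathbb T)$, the index map sends some generator of $K_1(Q_x)$ to the class of a full projection in $J_x\otimes\mathbb K$.*

*It is a Cuntz–Krieger algebra if and only if it has such a layering with $\operatorname{rank}K_0(Q_x)=\operatorname{rank}K_1(Q_x)$ for all $x$.*

Condition (iii) is vacuous when $J_x=0$. Bentmann's characterization is the case of the last sentence in which every layer is a Kirchberg algebra.

**Corollary C.**

*(a) If every $Q_x$ is elementary or purely infinite, then (3) and (5) follow from (1) and (2). In particular, a unital C\*-algebra with finitely many ideals is a graph algebra if and only if it has real rank zero and its simple subquotients have finite type.*

*(b) The conjecture of [EGKRT] holds. Namely, let $C^*(E_1)$ and $C^*(E_3)$ be unital with finitely many ideals, and let*
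$$0\to C^*(E_1)\otimes\mathbb K\to A\to C^*(E_3)\to0$$
*be a unital extension. Then $A$ is a graph algebra if and only if the exponential map vanishes.*

**Corollary D.** *The conjecture of [EKRT] is false. There is a counterexample with exactly two nontrivial ideals, and it is an extension of two AF graph algebras.*

We do not treat nonunital algebras with infinitely many ideals.

### Method

As in [Be], we add one layer at a time and realize an extension class by new edges. That idea goes back to Cuntz [C1], and the use of loops to make edge multiplicities positive comes from [EKTW, Be]. We replace Kirchberg's ideal-related classification, which requires pure infiniteness, by a gluing lemma and ordinary absorption of extensions. Absorption was applied to graph algebras with one ideal in [ET]. AF layers are added by a direct lifting argument, with Bratteli diagrams viewed as graphs as in [Dr, KST].

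## 2. Quoted results

The algebra $C^*(E)$ is universal for orthogonal projections $p_v$ and partial isometries $s_e$ with orthogonal ranges such that
$$s_e^*s_e=p_{r(e)},\qquad s_es_e^*\le p_{s(e)},\qquad p_v=\sum_{s(e)=v}s_es_e^*\quad(v\text{ regular}).$$
A vertex is *regular* if it emits a finite, nonzero number of edges. We write $E|H$ for the subgraph induced on a set $H$ of vertices. We write $V(B)$ for the Murray–von Neumann monoid, with its algebraic preorder. A class in $V(B)$ is *full* if it is represented by a full projection.

**(F1)** [BHRS] For hereditary $H\subseteq E^0$, the ideal generated by $\{p_v:v\in H\}$ is
$$I_H=\overline{\operatorname{span}}\{s_\mu s_\nu^*:r(\mu)=r(\nu)\in H\}.$$
It contains $C^*(E|H)$ as a full hereditary subalgebra, and $I_H\cap I_{H'}=I_{H\cap H'}$. Let $G=E|(E^0\setminus H)$. If the vertices of $G$ are regular in $G$ exactly when they are regular in $E$, then $C^*(E)/I_H=C^*(G)$.

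**(F2)** [DT1, DT2] Graph algebras are nuclear and satisfy the UCT. For regular $v$, let $R_{vw}$ be the number of edges from $v$ to $w$, minus $\delta_{vw}$. Then $K_0$ and $K_1$ are the cokernel and kernel of $\xi\mapsto\xi R$ on finitely supported integer vectors. In particular, the $[p_v]$ generate $K_0$.

Acyclic graphs give AF algebras, and simple graph algebras are AF or Kirchberg. A strongly connected graph that has an edge and is not a single cycle gives a Kirchberg algebra.

**(F3)** [BHRS, DT1, HS] Every graph algebra is stably isomorphic to that of a row-finite graph. Suppose $C^*(E)$ has finitely many ideals. Then it has real rank zero and its quotients are graph algebras. Also $E$ satisfies Condition (K), so $p_v$ is properly infinite whenever $v$ lies on a cycle. If $E$ is moreover row-finite, then $H\mapsto I_H$ is a bijection from saturated hereditary sets to ideals, and $I_H/I_{H'}$ is stably isomorphic to $C^*(E|(H\setminus H'))$ for $H'\subseteq H$.

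**(F4)** [AMP] For row-finite $E$, the monoid $V(C^*(E))$ is generated by the $[p_v]$. It is unperforated: $nb\le na$ with $n\geq1$ implies $b\le a$. By desingularization [DT1], for general $E$ it is generated by the $[p_v]$ and the classes of the *gap projections* $p_v-\sum_{e\in S}s_es_e^*$. Here $v$ is an infinite emitter and $S\subseteq s^{-1}(v)$ is finite.

**(F5)** [BP, Zh] In a C\*-algebra of real rank zero, hereditary subalgebras have real rank zero and increasing approximate units of projections. Projections lift from quotients, and $V(I+I')=V(I)+V(I')$ for ideals $I,I'$. An extension of two algebras of real rank zero has real rank zero exactly when its exponential map vanishes.

**(F6)** [WZ] AF algebras, $C(\mathbb T)$ and UCT Kirchberg algebras have finite nuclear dimension. This property passes to stabilizations, hereditary subalgebras, quotients and extensions. An algebra of finite nuclear dimension with no nonzero unital quotient and no nonzero bounded trace is stable [Ro].

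**(F7)** [EK], [Ga, Theorem 2.1] Let $J$ be stable and let $Q$ be nuclear and nonunital. An extension $0\to J\to B\to Q\to0$ is absorbing if $\overline{cJc^*}$ is stable and full in $J$ for all $c\in B\setminus J$. Two such extensions with the same class in $KK^1(Q,J)$ are therefore isomorphic, by an isomorphism that restricts on $J$ to conjugation by a unitary multiplier.

We also use the Kirchberg–Phillips theorem: stable UCT Kirchberg algebras are classified by $K_0$ and $K_1$ [Rø, Theorem 8.4.1].

## 3. Models

Let $B$ be stable. A **model** of $B$ is a graph $E$ together with nonzero projections $p_v\in B$ and partial isometries $s_e\in B$ satisfying the following conditions.

- **(M1)** $s_e^*s_e=p_{r(e)}$. For each $v$, the $s_es_e^*$ with $s(e)=v$ are orthogonal subprojections of $p_v$, with sum $p_v$ if $v$ is regular. For each cycle $\mu$ without an exit, the spectrum of $s_\mu$ contains $\mathbb T$.
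- **(M2)** The $p_v$ generate $B$ as an ideal.
- **(M3)** For all $v,w$, the space $p_vBp_w$ equals
$$S(v,w):=\overline{\operatorname{span}}\{s_\mu s_\nu^*:s(\mu)=v,\ s(\nu)=w,\ r(\mu)=r(\nu)\}.$$

The $p_v$ need not be orthogonal; compare the description of correspondences in [BM, §3]. Condition (M1) gives $S(u,v)S(v,w)\subseteq S(u,w)$. Let $M(E)\subseteq V(B)$ be the monoid generated by the $[p_v]$.

If $u_v\in B$ and $u_v^*u_v=p_v$, then $(u_vu_v^*,\,u_{s(e)}s_eu_{r(e)}^*)$ is again a model, which we call *equivalent* to the first. The *tautological model* of $C^*(E)\otimes\mathbb K$ is $(p_v\otimes e_{11},s_e\otimes e_{11})$. A model $E$ *extends* a model $F$ of an ideal if $F$, with its projections and partial isometries, is the restriction of $E$ to a hereditary set.

**Lemma 3.1.** *Let $E$ be a model of $B$.*

*(a) There is an isomorphism $C^*(E)\otimes\mathbb K\to B$ carrying the tautological model to a model equivalent to the given one.*

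*(b) For any $m_v\in\{1,2,\dots,\infty\}$, the compact operators on the Hilbert module $\bigoplus_v(p_vB)^{m_v}$ form a graph algebra.*

*Proof.* Put $\mathcal E=\bigoplus_vp_vB$, and let $s_e$ act from the summand $r(e)$ to the summand $s(e)$. This defines a homomorphism $C^*(E)\to\mathbb K(\mathcal E)$. The general Cuntz–Krieger uniqueness theorem [Sz1] says that nonzero vertex projections and the spectral condition in (M1) imply injectivity. The map is onto by (M3), because $\mathbb K(p_wB,p_vB)=p_vBp_w$.

The module $\mathcal E$ is full and countably generated, and $B$ is stable. So there is a unitary $U:\mathcal E^\infty\to B$ [MP, Theorem 1.9]. Conjugation by $U$ proves (a). The element $u_v$ is left multiplication by $p_v$ followed by the restriction of $U$ to the first copy of $p_vB$.

For (b), add $m_v-1$ vertices for each $v$, each emitting a single edge to $v$. Assign $p_v$ to these vertices and edges. The result is a model, and the first paragraph applies to it. ∎

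Suppose $B$ has a layering $(B_x)_{x\in X}$, and let $U\subseteq X$ be a lower set. A **layered model over $U$** is a family satisfying (M1) with vertex set $\bigsqcup_{x\in U}E_x$, such that each set $E_{\le x}=\bigcup_{y\le x}E_y$ is hereditary and carries a model of $B_x$.

**Lemma 3.2 (gluing).** *A layered model over $U$ is a model of $\sum_{x\in U}B_x$.*

*Proof.* Only (M3) needs proof. Let $v\in E_x$ and $w\in E_y$. Then $p_vBp_w\subseteq B_x\cap B_y$, and this ideal is generated by the $p_h$ with $h\in E_{\le x}\cap E_{\le y}$. Hence $p_vBp_w$ is the closed span of the spaces
$$p_vBp_h\cdot p_hBp_w=S(v,h)S(h,w)\subseteq S(v,w).\qquad∎$$

We can therefore build a model of $B$ by running through $X$ in increasing order. At $x$, the vertices $E_{<x}=\bigcup_{y<x}E_y$ already carry a model of $\sum_{y<x}B_y$, and it suffices to extend it to a model of $B_x$.

**Lemma 3.3.** *Suppose a layered model has been built over a lower set containing every $y<x$, and let $a\in V(\sum_{y<x}B_y)$. After splitting finitely many vertices in two, we may assume $a\in M(E_{<x})$.*

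*Proof.* By (F4), $a$ is a finite sum of vertex and gap classes. After enlarging the sets $S$, we may assume that just one nonempty set $S$ occurs at each infinite emitter $v$ involved.

Out-split at these vertices [BaP]. That is, replace $v$ by two vertices $v',v''$ in the same layer, with
$$p_{v''}=\sum_{e\in S}s_es_e^*,\qquad p_{v'}=p_v-p_{v''}.$$
Edges in $S$ now start at $v''$, and the other edges from $v$ start at $v'$. Each edge $f$ ending at $v$ is replaced by two edges, with partial isometries $s_fp_{v'}$ and $s_fp_{v''}$.

Cycles without exits are unchanged, so (M1) holds. The old generators are sums of new ones, which gives (M2) and (M3). Now $a$ is a sum of vertex classes. ∎

## 4. Adding a layer by absorption

Let $B$ be stable and of finite nuclear dimension. Call a proper ideal $J$ **admissible** if every ideal of $B$ is comparable with $J$ under inclusion and at least one of the following holds.

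- **(α)** $J$ has a finite composition series whose factors are type I or Kirchberg.
- **(β)** $B/J$ is simple, $B$ has a full projection, and $K_0(B)$ has no nonzero positive functional.

**Lemma 4.1.** *If $J$ is admissible and $c\in B\setminus J$, then $D=\overline{cJc^*}$ is stable and full in $J$.*

*Proof.* Put $C=\overline{cBc^*}$, so that $D=C\cap J$. The ideal generated by $C$ contains $J$, so $D$ is full in $J$. We check the stability criterion in (F6).

Suppose $D$ has a nonzero unital quotient. This quotient is the image $\bar D$ of $D$ in $B/L$ for some ideal $L\subsetneq J$. The image of $C$ then splits as $\bar D\oplus C'$, and $C'\neq0$ because $c\notin J$. The ideal generated by $C'$ meets the nonzero ideal $J/L$ trivially. This contradicts comparability.

Suppose $D$ has a tracial state. In case (β), extend it to $C$, which is full in $B$. We get a positive functional on $K_0(C)\cong K_0(B)$. It is nonzero, because a nonzero trace cannot vanish on a full projection. This is a contradiction.

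In case (α), take an extreme tracial state of $D$. Its GNS representation $\pi$ generates a finite factor $M$. Intersect the composition series with $D$, and let $D_i$ be the first term with $\pi(D_i)\ne0$. Then $\pi(D_i)$ is weakly dense in $M$. The algebra $D_i/D_{i-1}$ has a nonzero bounded trace, so it is not Kirchberg and must be type I. Thus $M$ is a matrix algebra. Then $M=\pi(D)$ is a unital quotient of $D$, which we have excluded. ∎

**Lemma 4.2.** *Let $H\subseteq E^0$ be hereditary, put $G=E|(E^0\setminus H)$, and suppose $C^*(E)/I_H=C^*(G)$. Call the edges from $G^0$ to $H$ crossing edges. Assume:*

- *$G$ is strongly connected, and either $C^*(G)$ is simple or $G$ is a single loop;*
- *the $p_{r(e)}$, for $e$ crossing, generate the ideal $I_H$;*
- *if $G$ has no edges, then each crossing edge has infinitely many parallel edges.*

*Then every ideal of $C^*(E)$ is comparable with $I_H$.*

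*Proof.* Let $L\not\subseteq I_H$ be an ideal, and let $e$ be a crossing edge from $v$ to $w$. It suffices to show $p_w\in L$. If $G$ has an edge, choose a cycle $c$ at $v$ and put $\lambda_n=c^ne$. Otherwise let the $\lambda_n$ be distinct edges parallel to $e$.

Put $\Phi_n(a)=s_{\lambda_n}^*as_{\lambda_n}$. If $r(\mu)\in H$, then $s_{\lambda_n}^*s_\mu\neq0$ for at most one $n$. Hence $\Phi_n\to0$ pointwise on $I_H$.

If $C^*(G)$ is simple, there is $l\in L$ with $p_v-l\in I_H$. Then $\Phi_n(l)\to p_w$, so $p_w\in L$.

If $G$ is the single loop $c$, then $\Phi_n(s_c^as_c^{*b})=\delta_{ab}p_w$ for $n\ge a,b$. Hence $\Phi_n(l)\to(\int\bar l)\,p_w$ for every $l\in C^*(E)$, where $\bar l\in C(\mathbb T)$ is the image of $l$. Taking $l\in L\setminus I_H$ positive gives $p_w\in L$. ∎

**Proposition 4.3.** *Let $J\neq0$ be admissible in $B$, with vanishing exponential map, and let $F$ be a model of $J$. Fix an isomorphism $B/J\cong C^*(G)\otimes\mathbb K$. There are classes $\beta_v\in K_0(J)$, indexed by the regular vertices of $G$, with the following property.*

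*Let $E$ be obtained from $G\sqcup F$ by adding crossing edges from $G^0$ to $F^0$ without changing which vertices are regular. For regular $v\in G^0$, let $b_v\in M(F)$ be the sum of $[p_{r(e)}]$ over the crossing edges from $v$. Suppose that $I_{F^0}\otimes\mathbb K$ is admissible in $C^*(E)\otimes\mathbb K$, and that for some family $(d_v)_{v\in G^0}$ in $K_0(J)$,*
$$b_v=\beta_v-d_v+\sum_{e\in G^1,\ s(e)=v}d_{r(e)}\quad\text{in }K_0(J)\qquad(v\text{ regular}).\tag{4.1}$$
*Then $F$ extends to a model of $B$ on the graph $E$.*

*Proof.* Let $\mathcal T$ be the Toeplitz algebra of $G$, defined by omitting the sum relations. We use its standard description as a graph algebra [MT]. It satisfies the UCT, $K_1(\mathcal T)=0$, and $K_0(\mathcal T)$ is free on the $[p_v]$. The kernel $\mathcal K$ of $\mathcal T\to C^*(G)$ is a direct sum of elementary algebras, one for each regular $v$, with minimal projections
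$$g_v=p_v-\sum_{s(e)=v}s_es_e^*.$$

Let $t\in KK^1(C^*(G),\mathcal K)$ be the class of this extension. Product with $t$ gives the middle map in the exact sequence [Bl, §19.5]
$$KK(\mathcal T,J)\to KK(\mathcal K,J)\to KK^1(C^*(G),J)\to KK^1(\mathcal T,J).$$
By the UCT, the first two groups are $\operatorname{Hom}(K_0(\mathcal T),K_0(J))$ and $\operatorname{Hom}(K_0(\mathcal K),K_0(J))$. The last is $\operatorname{Hom}(K_0(\mathcal T),K_1(J))$.

The class $\varepsilon$ of the extension $B$ maps to zero in the last group, because the exponential map vanishes. So $\varepsilon=t\otimes\beta$ for some $\beta$, and we put $\beta_v=\beta[g_v]$. Equation (4.1) says that the homomorphism $b:[g_v]\mapsto b_v$ differs from $\beta$ by an element coming from $KK(\mathcal T,J)$. Hence $\varepsilon=t\otimes b$.

The graph $F$ carries models of both $I_{F^0}\otimes\mathbb K$ and $J$. By Lemma 3.1(a), we may identify these algebras so that the two models are equivalent.

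The generators of $C^*(E)$ belonging to $G$ define a homomorphism $\mathcal T\to C^*(E)$. It induces the identity on $C^*(G)$, and it sends $g_v$ to the sum of $s_es_e^*$ over the crossing edges from $v$. By naturality, the extension $C^*(E)\otimes\mathbb K$ has class $t\otimes b=\varepsilon$.

By Lemma 4.1 and (F7), there is an isomorphism $C^*(E)\otimes\mathbb K\to B$ that acts on $J$ by conjugation with a unitary multiplier. The image of the tautological model is a model of $B$ whose restriction to $F$ is equivalent to the given model. Passing to an equivalent model of $B$ makes the restriction equal to the given one. ∎

**Standard graphs.** Let $Q$ be a stable UCT Kirchberg algebra with free $K_1$. We need strongly connected graphs $G$ with at least two loops at every vertex and $C^*(G)\otimes\mathbb K\cong Q$. The following are variants of the constructions in [Sz2, EKTW]. In each case it suffices to compute K-theory by (F2).

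*The row-finite standard graph.* Choose a row-finite integer $\mathbb N\times\mathbb N$ matrix $D$ with cokernel $K_0(Q)$ and kernel $K_1(Q)$. Put $C_{ij}=|D_{ij}|+1$ if $|i-j|\le1$, and $C_{ij}=|D_{ij}|$ otherwise. Take the graph with adjacency matrix $R+1$, where
$$R=\begin{pmatrix}D+C&C\\1&1\end{pmatrix}=\begin{pmatrix}1&C\\0&1\end{pmatrix}\begin{pmatrix}D&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

*The finite-vertex standard graph, for $Q$ of finite type.* Write $K_0(Q)=\mathbb Z^k\oplus\bigoplus_{i=1}^m\mathbb Z/n_i$, where $n_i\ge0$ and exactly $\operatorname{rank}K_1(Q)$ of the $n_i$ are zero. Put $n_0=0$ and take vertices $0,\dots,m+k$. The vertices $i\le m$ are regular, with $R_{ij}=1+\delta_{ij}n_i$. The others emit infinitely many edges to every vertex. Subtracting row $0$ from the other rows gives the required K-theory. If the two ranks agree, then $k=0$ and the graph is finite.

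**Proposition 4.4.** *Let $J$ be admissible in $B$, with vanishing exponential map, and let $F$ be a model of $J$. In each case below, $F$ extends to a model of $B$ whose new vertices induce the graph $G$.*

*(a) $B/J$ is a UCT Kirchberg algebra with a standard graph $G$, and $M(F)$ contains an element $d$ that is full in $J$. Here we can arrange $b_v\in d+M(F)$ for all regular $v\in G^0$, and these vertices remain regular.*

*(b) Condition (α) holds, $B/J\cong\mathbb K$, and $G$ is a single vertex.*

*(c) Condition (α) holds, $B/J\cong C(\mathbb T)\otimes\mathbb K$, the index of some generator of $K_1(B/J)$ is represented by a full element of $M(F)$, and $G$ is a single loop.*

*Proof.* If $J=0$, use the tautological model. Otherwise we apply Proposition 4.3. In each case Lemma 4.2 gives comparability of ideals in $C^*(E)$, and (F6) gives finite nuclear dimension.

(a) Write $\beta_v=\beta_v^+-\beta_v^-$ with $\beta_v^\pm\in M(F)$. Put $d_v=\beta_v^-+d$ for regular $v$, and $d_v=0$ otherwise. The right side of (4.1) becomes
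$$\beta_v^++d+{\sum}'d_{r(e)},$$
where the sum omits two loops at $v$. This is a finite sum of vertex classes, and we add one crossing edge for each term. For $v\in G^0$, the projection $p_v$ is full and properly infinite in $C^*(E)$, so (β) holds.

(b) Add infinitely many edges from the new vertex to each vertex of $F$. Condition (4.1) is vacuous.

(c) Since $\varepsilon=t\otimes\beta$, the class $\beta_v$ is the index of a generator. Composing the identification of $B/J$ with $z\mapsto\bar z$ changes its sign. So we may assume that $\beta_v$ is represented by a full element of $M(F)$. Add the corresponding crossing edges and take $d_v=0$. ∎

## 5. Proof of Theorem B

**Sufficiency.** Put $B=A\otimes\mathbb K$ and stabilize the layering. Each $J_x\otimes\mathbb K$ is admissible in $B_x$, by (F6) and (α).

Build a layered model using Proposition 4.4. For Kirchberg layers, use the finite-vertex standard graph and let $d$ be the sum of the vertex classes of $E_{<x}$. Before adding a circle layer, apply Lemma 3.3 to the projection in (iii).

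The resulting graph $E$ has finitely many vertices, and $A\otimes\mathbb K\cong C^*(E)\otimes\mathbb K$. A unital algebra stably isomorphic to a unital graph algebra is a graph algebra [AGR, Theorem 6.1].

If the ranks agree in every layer, no layer is elementary and no infinite emitter is introduced. Then $E$ is finite, with a loop at every vertex. A unital algebra stably isomorphic to a Cuntz–Krieger algebra is a Cuntz–Krieger algebra [AR, Theorem 4.8].

**Necessity.** The conditions are invariant under stable isomorphism. Let $E$ have finitely many vertices.

First, at each infinite emitter, out-split off the finitely many edges that have only finitely many parallel edges [BaP]. Next, successively remove regular vertices without loops, replacing each path of length two through such a vertex by an edge [Sø]. These moves preserve the stable isomorphism class. We may thus assume that every regular vertex has a loop, and that every edge from an infinite emitter has infinitely many parallel edges.

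Let $X$ be the set of classes of mutually reachable vertices, with $y\le x$ when $y$ is reachable from $x$. Put $H_x=\bigcup_{y\le x}y$ and $A_x=I_{H_x}$. By (F1), these ideals have the required sum and intersections.

Up to stable isomorphism, the pair $J_x\subseteq A_x$ is $I_{H_x\setminus x}\subseteq C^*(E|H_x)$. A vertex of $G=E|x$ is regular in $G$ exactly when it is regular in $E$, so the quotient is $C^*(G)$.

If $G$ is a cycle, its vertices are regular and have loops, so $G$ is a single loop. Otherwise $C^*(G)$ is simple of finite type by (F2). This proves (i), and Lemma 4.2 shows that we have a layering.

Vertex projections lift and generate $K_0(C^*(G))$, which gives (ii). If $G$ is a loop $c$ at $v$, then $s_c$ is an isometry in the corner of $p_v$. Its defect is the sum of $s_es_e^*$ over the crossing edges, and this projection is full in $I_{H_x\setminus x}$. This gives (iii).

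Finally, if the original graph is finite without sinks, all vertices remain regular. The ranks then agree in every layer by (F2). ∎

## 6. Adding an AF layer

In this section $B$ is stable of real rank zero, $J$ is an ideal, and bars denote images in $B/J$.

**Lemma 6.1.** *Let $p$ and $p'_w$ be projections in $B$. Let $\bar t_1,\dots,\bar t_m\in B/J$ be partial isometries with orthogonal ranges under $\bar p$ and with $\bar t_i^*\bar t_i=\bar p'_{w_i}$. Let $(f_{w,k})_k$ be an approximate unit of projections for $p'_wJp'_w$. For large $k$, the $\bar t_i$ lift to partial isometries $s_{i,k}$ with orthogonal ranges under $p$ such that*
$$s_{i,k}^*s_{i,k}=p'_{w_i}-f_{w_i,k},\qquad \lim_k\|js_{i,k}\|=0\quad(j\in J).$$

*Proof.* Choose lifts $t_i\in pBp'_{w_i}$. Put $P_k=\bigoplus_i(p'_{w_i}-f_{w_i,k})$ and consider the row $Y_k=(t_1,\dots,t_m)P_k$. The elements $t_i^*t_l-\delta_{il}p'_{w_i}$ lie in $p'_{w_i}Jp'_{w_l}$, so $\|Y_k^*Y_k-P_k\|\to0$. Since $jt_i\in Jp'_{w_i}$, we also have $\|jY_k\|\to0$. Take the entries of $Y_k(Y_k^*Y_k)^{-1/2}$, computing the inverse in the corner of $P_k$. ∎

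**Lemma 6.2.** *Suppose a family on $E$ satisfies (M1) and restricts, on a hereditary set, to a model $F$ of $J$. Suppose that the remaining vertices and the edges between them give a model of $B/J$. Assume that each $u\notin F^0$ has a sequence of projections $h_{u,n}$ such that:*

- *$h_{u,n}$ is a finite sum of terms $s_\lambda s_\lambda^*$, with $\lambda$ a path from $u$ to $F^0$;*
- *$h_{u,n}j\to p_uj$ for all $j\in J$.*

*Then $E$ is a model of $B$.*

*Proof.* Condition (M2) is clear. Put $h_{u,n}=p_u$ for $u\in F^0$. For $j\in p_uJp_w$, we have $h_{u,n}jh_{w,n}\to j$. Each term $s_\lambda(s_\lambda^*js_\kappa)s_\kappa^*$ of $h_{u,n}jh_{w,n}$ lies in $S(u,w)$, by (M3) for $F$. Thus $p_uJp_w\subseteq S(u,w)$. By (M3) for the quotient, $S(u,w)+p_uJp_w$ is dense in $p_uBp_w$. ∎

**Proposition 6.3.** *Let $B/J$ be simple and AF, and let $F$ be a row-finite model of $J$. Let $q_1,q_2,\dots$ be projections in $B\setminus J$. Then $F$ extends to a row-finite model of $B$ whose new vertices are partitioned into finite sets $G_n$ with $\sum_{v\in G_n}[p_v]\le[q_n]$.*

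*Proof.* **A model of the quotient.** If $B/J\cong\mathbb K$, take an infinite path with one vertex in each $G_n$. Assign one fixed minimal projection to all its vertices and edges.

Otherwise, write a nonzero unital corner of $B/J$ as $\overline{\bigcup C_n}$, with $C_n$ finite-dimensional and the inclusions unital. Choose $k_n$ with $[1]\le k_n[\bar q_n]$. The corner is simple and infinite-dimensional, so the smallest matrix size in $C_n$ tends to infinity. After passing to a subsequence of the $C_n$, we may assume that this size is at least $k_n$.

Let $G_n$ index the summands of $C_n$, and choose a minimal projection $\bar p_v$ in each. Unperforation gives $\sum_{v\in G_n}[\bar p_v]\le[\bar q_n]$. Decompose $\bar p_v$ into minimal projections $\bar s_e\bar s_e^*$ of $C_{n+1}$, with $\bar s_e\in C_{n+1}$ and $\bar s_e^*\bar s_e=\bar p_{r(e)}$. This gives a model $G$ of $B/J$: for large $m$, the $\bar s_\mu\bar s_\nu^*$ with $\mu,\nu$ running from $v,w$ to $G_m$ span $\bar p_vC_m\bar p_w$.

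In either case, pass to an equivalent model in which the $\bar p_v$ with $v\in G_n$ are orthogonal subprojections of $\bar q_n$. Lift them to orthogonal subprojections $p'_v$ of $q_n$.

**Lifting the model.** Fix a dense sequence $(j_i)$ in $J$. Put $p_v=p'_v$ for $v\in G_1$. Suppose the projections up to level $n$, and the edges between these levels, have been lifted.

Apply Lemma 6.1 at every $v\in G_n$, using the same approximate units and the same large $k$. We get projections $p_w=p'_w-f_{w,k}$ for $w\in G_{n+1}$, and lifts $s_e$ of the edges from $G_n$. For $u$ in the first $n$ levels, put
$$P_{u,n+1}=\sum_\mu s_\mu s_\mu^*,$$
summing over the paths in $G$ from $u$ to $G_{n+1}$. For such a path $\mu=\nu e$, the element $j_i^*s_\nu$ lies in $J$ and does not depend on $k$. So we can choose $k$ with $\|P_{u,n+1}j_i\|<1/n$ for all these $u$ and all $i\le n$.

For $v\in G_n$, the defect $p_v-\sum_{s(e)=v}s_es_e^*$ is a projection in $J$. By (F4), its class is a finite sum of vertex classes of $F$. Add corresponding edges from $v$ to $F^0$, with range projections summing to the defect.

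The resulting row-finite family satisfies (M1). The projections $h_{u,n}=p_u-P_{u,n}$ satisfy the hypotheses of Lemma 6.2. ∎

## 7. Proof of Theorem A

### Necessity

Conditions (1)–(3) are invariant under stable isomorphism, so to prove them we may take $A=C^*(E)$ with $E$ row-finite. Then (1) and (2) follow from (F2) and (F3).

Write $A_x=I_H$ and $J_x=I_{H'}$. If $Q_x$ is purely infinite, then $H\setminus H'$ contains a cycle. A vertex on it gives a properly infinite projection in $A_x\setminus J_x$, which is full in $A_x$. This proves (3).

Now let $A=C^*(E)$ with $E$ arbitrary. The quotient $A/N$ is zero or is a unital graph algebra with finitely many ideals. Its layers in Theorem B are therefore simple of finite type. By the Jordan–Hölder theorem, they are the $Q_x$ with $x\in T$. This proves (4).

For (5), let $f$ be a positive functional on $K_0(A_x)$. Let $L\subseteq A_x$ be the ideal generated by the projections on which $f$ vanishes. Then $f$ vanishes on $V(L)$.

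By (F4), some projection $g=p_v-\sum_{e\in S}s_es_e^*$, possibly with $S=\emptyset$, lies in $A_x\setminus J_x$. It is full in $A_x$. Let $\Lambda$ be the set of paths of positive length from $v$ whose first edge is not in $S$. Then $gAg$ is the closed span of the products $ab^*$ with $a,b\in\{g\}\cup\{s_\mu:\mu\in\Lambda\}$.

Suppose infinitely many paths in $\Lambda$ end at a vertex $w$. If $w$ lies on a cycle, then $p_w$ is properly infinite. Otherwise these paths give infinitely many orthogonal copies of $p_w$ under $g$. In both cases $f[p_w]=0$, so $p_w\in L$.

Since $A/N$ is unital, only finitely many $p_w$ lie outside $N$. It follows that only finitely many $s_\mu$ with $\mu\in\Lambda$ lie outside $L+N$. So the image of $gAg$ in $A/(L+N)$ is finite-dimensional, and the image of $A_x$ is a finite direct sum of simple algebras.

Such a direct sum has no nonzero largest proper ideal. Hence $J_x\subseteq L+N$. If $y<x$ and $y\in T$, then $A_y\subseteq L+N$ and $A_y\not\subseteq N$, so $A_y\subseteq L$. This proves (5).

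### Sufficiency up to stable isomorphism

Assume (1)–(3), and put $B=A\otimes\mathbb K$ and $B_x=A_x\otimes\mathbb K$. From now on, $J_x$ and $N$ also denote their stabilizations.

Every projection in $B_x\setminus J_x$ is full in $B_x$, and all exponential maps vanish. If $Q_x$ is Kirchberg, then $J_x$ is admissible in $B_x$ by (β). In any model of $J_x$, some finite sum of vertex classes is full, because there are only finitely many ideals.

Use Proposition 4.4(a), with the row-finite standard graph, for Kirchberg layers. Use Proposition 6.3 for AF layers. This gives a row-finite layered model of $B$, so $A$ is stably isomorphic to a graph algebra.

In particular, each $V(B_x)$ is unperforated. This has the following consequence.

**Comparison principle.** *If $a\in V(B_x)$ is full and every positive functional on $K_0(B_x)$ vanishes on $b\in V(B_x)$, then $b\le a$.*

Indeed, $a$ is an order unit. Every state on $V(B_x)$ normalized at $a$ thus defines a positive functional on $K_0(B_x)$, and so is smaller on $b$ than on $a$. By [OPR, Proposition 2.1], this implies $(k+1)b\le ka$ for some $k$. Unperforation gives $b\le a$.

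If $Q_x$ is Kirchberg, then by (3) the principle applies to every $b$. In that case every full class in $V(B_x)$ is properly infinite.

### Sufficiency up to isomorphism

Assume (1)–(5). We build a new layered model whose vertices fit inside $A$.

**Step 1: decomposing $A$.** Choose an increasing approximate unit of projections $(e_n)$ for $A$ such that $e_1$ lifts the unit of $A/N$. For each $n$, the projections $e_m-e_n$ with $m>n$ generate an ideal contained in $N$. Its quotient is unital or zero, so this ideal is $N$. Since there are finitely many ideals, we may pass to a subsequence such that each $q_n=e_{n+1}-e_n$ is full in $N$.

Identify $A$ with $A\otimes e_{11}$. Then
$$A\cong\mathbb K\Big(e_1B\oplus\bigoplus_nq_nB\Big).\tag{7.1}$$

By (F5), we can write
$$[e_1]=a_0+\sum_{x\text{ maximal in }T}a_x,\qquad a_0\in V(N),\quad a_x\in V(B_x).\tag{7.2}$$
Each $a_x$ is full in $B_x$. Otherwise, since $e_1$ and $N$ generate $B$, the ideal $B_x$ would lie in the sum of $J_x$, $N$ and the other $B_{x'}$ in (7.2). But it lies in none of these. For nonmaximal $x\in T$, let $a_x$ be any full class in $V(B_x)$.

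**Step 2: the layers outside $T$.** The set $X\setminus T$ is a lower set, with $\sum_{x\notin T}B_x=N$. Assign disjoint infinite sets of indices $n$ to the elements $x\notin T$.

If $n$ is assigned to $x$, then $q_nB_xq_n$ is full in $B_x$. It therefore contains a projection $q'_n\notin J_x$. If $Q_x$ is AF, apply Proposition 6.3 with these projections. If $Q_x$ is Kirchberg, use the row-finite standard graph as before. By comparison, each new vertex class is then dominated by each of these $[q'_n]$.

We get a row-finite layered model over $X\setminus T$. Call its vertices *lower vertices*. Their classes generate $V(N)$ by (F4), and each is dominated by some $[q_n]$ in such a way that the following holds.

> Each $[q_n]$ can be written as a finite sum of lower vertex classes, with every lower vertex occurring in at least one of these sums.

**Step 3: the layers in $T$.** We add a finite set $E_x$ of *upper vertices* for each $x\in T$, in increasing order. Fix $x$. Put $F=E_{<x}$ and $J=J_x$, and let $c$ be the sum of the classes of all upper vertices of $F$. We will arrange that
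$$a_x\in\sum_{v\in E_x}[p_v]+c+M(E_{\le x}).\tag{7.3}$$
By (4), there are two cases.

*Case 1: $Q_x$ is Kirchberg of finite type.* The lower vertices of $F$ carry a row-finite model of $J\cap N$, so $V(J\cap N)\subseteq M(F)$. Choose a full class $h\in V(J\cap N)$. Apply Proposition 4.4(a) with the finite-vertex standard graph and $d=c+h$.

The relation at vertex $0$ gives
$$\sum_{v\in E_x}[p_v]+c+h+m=0\quad\text{in }K_0(B_x)$$
for some $m\in M(F)$. So the image of $M(E_{\le x})$ in $K_0(B_x)$ contains $-h$ and the negatives of all its upper vertex classes. It also contains $-[p_w]$ for each lower vertex $w$ of $F$, because $kh\in[p_w]+V(J\cap N)$ for some $k$. This image is therefore all of $K_0(B_x)$.

Thus some element of the right side of (7.3) has the same $K_0$-class as $a_x$. Both are full, hence properly infinite. Full properly infinite projections with the same $K_0$-class are equivalent ([C2]; see [Rø, Proposition 4.1.4]). This proves (7.3).

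*Case 2: $Q_x$ is elementary.* Put $J'=\sum_{y<x,\ y\in T}B_y$. We need two facts.

- **(P)** Every class in $V(J')$ is dominated by every full class in $V(B_x)$.
- **(Q)** For each $a\in V(J)$ there is $b\in M(F)\cap V(J')$ with $a+b\in M(F)$.

Fact (P) follows from (5), (F5) and comparison. For (Q), it suffices by (F4) to treat the class of a gap projection $p_w-\sum_{e\in S}s_es_e^*$. Take $b=\sum_{e\in S}[p_{r(e)}]$. Since infinite emitters are upper vertices, $b\le[p_w]\in V(J')$.

Represent $a_x$ by a projection, and let $k\ge1$ be the rank of its image in $B_x/J\cong\mathbb K$. Lemma 6.1 gives $a_x=k[p]+a$, where $p$ lifts a minimal projection and $a\in V(J)$. Choose $b$ for $a$ by (Q). By (P), $p$ has a subprojection of class $b+c$. Let $p_v$ be its complement in $p$, and put $E_x=\{v\}$. Then
$$a_x=k[p_v]+kc+(a+b)+(k-1)b,$$
which gives (7.3).

It remains to define the edges from $v$. Fix a dense sequence $(j_i)$ in $J$. We construct projections $0=f_0\le f_1\le\cdots$ in $p_vJp_v$ such that
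$$[f_n-f_{n-1}]\in M(F),\qquad\|(p_v-f_n)j_i\|<1/n\quad(i\le n).$$
Given $f_{n-1}$, use (F5) to choose a projection $r\in J$ under $p_v-f_{n-1}$ such that $f_{n-1}+r$ satisfies the estimate. Choose $b'$ for $[r]$ by (Q). By (P), the full projection $p_v-f_{n-1}-r$ has a subprojection $r'$ of class $b'$. Put $f_n=f_{n-1}+r+r'$.

For each $n$, add finitely many edges from $v$ to $F^0$ whose range projections sum to $f_n-f_{n-1}$. If $J=0$, then $v$ is a sink. If $J\ne0$, then $v$ is an infinite emitter, since otherwise some full projection $p_v-f_n$ would annihilate $J$. So (M1) holds. Lemma 6.2, with $h_{v,n}=f_n$, shows that we have a model of $B_x$.

**Step 4: conclusion.** By Lemma 3.2, we have a model $E$ of $B$. By (7.2) and (7.3), $[e_1]$ is a finite sum of vertex classes in which every upper vertex occurs. Together with Step 2, this shows that the module in (7.1) is isomorphic to $\bigoplus_v(p_vB)^{m_v}$ with all $m_v\ge1$. By Lemma 3.1(b), $A$ is a graph algebra. ∎

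## 8. The two conjectures

**Proof of Corollary C.** (a) Under these hypotheses, $J_x$ is admissible in $B_x$ by (α). Let $p$ be a full projection in $B_x$. By Lemma 4.1, $pJ_xp$ is stable and full in $J_x$. Hence $nb\le[p]$ for all $b\in V(J_x)$ and all $n$.

Every positive functional on $K_0(B_x)$ therefore vanishes on the image of $K_0(J_x)$. This gives (5). Since projections lift, such a functional descends to a positive functional on $K_0(Q_x)$. That functional is zero when $Q_x$ is purely infinite, which gives (3). For unital $A$ we have $T=X$, and the last assertion follows from Theorem A.

(b) The algebra $A$ has finitely many ideals. Each of its simple subquotients is a subquotient of the ideal or of the quotient, so it has finite type. By (a), $A$ is a graph algebra exactly when it has real rank zero. By (F5), this holds exactly when the exponential map vanishes. ∎

More generally, Theorem A and (F5) solve the extension problem for any two graph algebras with finitely many ideals. The middle algebra is a graph algebra if and only if the exponential map vanishes and (3)–(5) hold.

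**Proof of Corollary D.** Order $\mathbb Z^2$ lexicographically and put $u=(1,0)$. With scale $[0,u]$, this is the scaled dimension group of the unitization $\widetilde{\mathbb K}$. Define
$$\Gamma=\mathbb Q\oplus\mathbb Z^2,\qquad \Gamma_+=\{0\}\cup\{(t,g):t>0,\ g\ge0\},\qquad \Sigma=\{(t,g)\in\Gamma_+:g\le u\}.$$

The group $\Gamma$ is directed and unperforated. It also has interpolation. Given $a_1,a_2<b_1,b_2$, choose a rational strictly between the first coordinates of the $a_i$ and those of the $b_i$. Pair it with the larger of the $\mathbb Z^2$-coordinates of $a_1,a_2$. The set $\Sigma$ is hereditary, upward directed and generating. So there is an AF algebra $A$ with scaled dimension group $(\Gamma,\Gamma_+,\Sigma)$ [EHS].

Every nonzero order ideal of $\Gamma$ contains $\mathbb Q\oplus0$. The ideals of $A$ therefore form a chain $0\subsetneq I\subsetneq J\subsetneq A$. Here $I$ is the stabilized universal UHF algebra and $A/I\cong\widetilde{\mathbb K}$. Both are graph algebras.

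Since $\Sigma$ has no largest element, $A$ is not unital. Its nonzero unital quotients are $\widetilde{\mathbb K}$ and $\mathbb C$, which are type I with finitely many ideals. So the conjecture predicts that $A$ is a graph algebra.

However, $N=I$, so both $J$ and $A$ correspond to elements of $T$. The positive functional $(t,g)\mapsto t$ does not vanish on $K_0(J)$. Thus (5) fails, and $A$ is not a graph algebra. ∎
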